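\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}
\title{Trapping reactions with subdiffusive traps and particles:
exact prefactors and the marginal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The survival probability $P(t)$ of a particle with anomalous diffusion
exponent $\gamma'$ among mobile traps with exponent $\gamma$ on a line has
been known only through the leading term of its logarithm. In most cases
this term is that of an immobile target. For a subdiffusive particle we
obtain the asymptotic form of $P(t)$ itself and find a transition at
$\gamma'=\gamma/2$. The ratio of $P(t)$ to the survival probability of the
target tends to one below this line, tends to a smaller positive constant
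on it, and decays as $t^{\gamma/2-\gamma'}$ above it. We determine the
amplitude of the decay, in closed form when $\gamma'>\gamma$. For a
diffusive particle we obtain the first two terms of $\ln P(t)$ for all
$\gamma<1$ other than $2/3$. In the marginal case $\gamma=2/3$ we give a
variational formula for the decay constant and prove that it exceeds both
the target and the Donsker--Varadhan values.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:intro}

In the trapping reaction $A+B\to B$ a particle $A$ is removed at its first
encounter with any of the traps $B$, which are initially scattered at
random with density $\rho$. On a line, a particle with diffusion
coefficient $D'$ among static traps has a survival probability $P(t)$
that obeys~\cite{DV}
\begin{equation}
-\ln P(t)\sim\lambda_0t^{1/3},\qquad \lambda_0=3(\pi^2\rho^2D'/4)^{1/3}.
\label{lambda0}
\end{equation}
(In this paper $\sim$ always means that the ratio of the two sides tends
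to one.) When the traps also diffuse, Bramson and Lebowitz~\cite{BL}
proved that the exponent becomes $1/2$, and Bray and Blythe~\cite{BB}
identified the constant. Their upper bound is the ``Pascal principle,''
according to which no trajectory is safer than staying at
rest~\cite{Moreau,BMB,DGRS}. Their lower bound confines the particle to a
box from which the traps are excluded.

Yuste and Lindenberg~\cite{YL} carried this method over to species whose
mean squared displacements are $2Kt^\gamma/\Gamma(1+\gamma)$ (traps) and
$2K't^{\gamma'}/\Gamma(1+\gamma')$ (particle). The Pascal bound is then
\begin{equation}
P_U(t)=\exp(-\lambda_Ut^{\gamma/2}),\qquad
\lambda_U=\frac{2\rho\sqrt K}{\Gamma(1+\gamma/2)}.
\label{PU}
\end{equation}
In terms of the ratio
\begin{equation}
R(t)=P(t)/P_U(t),
\end{equation}
their bounds read $ct^{-\gamma'}\le R\le1$ for $\gamma'<1$, and
$\exp[-(\lambda_0+o(1))t^{1/3}]\le R\le1$ for $\gamma'=1$, $K'=D'$. They
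concluded that $\ln P\sim\ln P_U$ unless $\gamma'=1$ and $\gamma\le2/3$.

Later work has dealt mainly with this leading term. Yuste et
al.~\cite{tails} added an upper bound based on immobilizing the traps, and
obtained Eq.~\eqref{lambda0} for $\gamma'=1$ and $\gamma<2/3$. They also
assigned the constant $\lambda_0$ to $\gamma=2/3$, where the lower bound
in fact does not meet it. Borrego et al.~\cite{BAY} treated a subdiffusive
particle in $d$ dimensions. Chen and Sun~\cite{ChenSun} proved the Pascal
principle for lattice traps with general continuous waiting-time laws.
Ruiz-Lorenzo et al.~\cite{sim} found in simulations that the leading term
is approached very slowly when $\gamma'>\gamma$, and called for an
analysis of the corrections. When both species diffuse normally,
corrections have been studied by expanding about the particle at
rest~\cite{BMB,AntonBray}. The quadratic cost and the length $t^{1/4}$
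found in that work have counterparts below.

The purpose of this paper is to determine $R(t)$. For a subdiffusive
particle we find, with no loss of constant factors, that $R\to1$ if
$\gamma'<\gamma/2$, that $R$ has a limit in $(0,1)$ if $\gamma'=\gamma/2$,
and that $R$ decays as $t^{\gamma/2-\gamma'}$ if $\gamma'>\gamma/2$. In
particular, for $0<\gamma<\gamma'<1$,
\begin{equation}
P(t)\sim\frac{\pi\sqrt K\,\Gamma(1-\gamma/2)}{4\rho K'\,\Gamma(1-\gamma')}\;
t^{\gamma/2-\gamma'}
\exp\left[-\frac{2\rho\sqrt{Kt^\gamma}}{\Gamma(1+\gamma/2)}\right].
\label{headline}
\end{equation}
For a diffusive particle we settle the marginal case and find the second
term of $\ln P$ on either side of it.

In Sec.~\ref{sec:model} we define the model and write $R$ in terms of the
cost of a trajectory. Section~\ref{sec:cost} gives an exact formula for
this cost. Upper and lower bounds are derived in Secs.~\ref{sec:upper}
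and~\ref{sec:lower}, and they are combined in Sec.~\ref{sec:survival},
where the results are stated in full. Section~\ref{sec:panorama} discusses
them and lists what remains open.

\section{THE MODEL AND THE PASCAL PRINCIPLE}
\label{sec:model}

As in~\cite{YL}, both species are pointlike and obey fractional diffusion
equations starting at $t=0$. We use the standard realization of this
motion as Brownian motion run with a random clock~\cite{MS}. Let $S_u$ be
the increasing stable process with $\E e^{-\lambda S_u}=e^{-u\lambda^\gamma}$,
and let $N_s=\inf\{u:S_u>s\}$ be its inverse. The variable $u$ counts
steps, and the jumps of $S$ are the waiting periods. For $\gamma=1$ we set
$S_u=u$. The displacements of a trap and of the particle are
\begin{equation}
Y_s=Z(V_s),\quad V_s=2KN_s,\qquad\qquad X_s=W(V'_s),\quad V'_s=2K'N'_s,
\end{equation}
where $Z$ and $W$ are standard Brownian motions, $N'$ is the inverse of a
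process $S'$ of index $\gamma'$, and all of these are independent. The
traps start from a Poisson distribution and move independently.

We write $\E$ for the average over one trap, $\langle\cdot\rangle$ for the
average over the particle, and $\langle\cdot\rangle_W$ for the latter at
fixed clock $N'$. We put $\alpha=\gamma/2$ and take $t\ge2$. The positive
constants $c$ and $C$ may depend on the parameters of the model and on
fixed auxiliary parameters, but not on $t$.

We need the following properties of these
processes~\cite{MS,Bertoin}. First,
\begin{equation}
\E N_t^p=\frac{\Gamma(1+p)\,t^{p\gamma}}{\Gamma(1+p\gamma)}\quad(p>-1),
\qquad \langle e^{-\lambda N'_t}\rangle=E_{\gamma'}(-\lambda t^{\gamma'}),
\label{moments}
\end{equation}
where $E_{\gamma'}$ is the Mittag-Leffler function. Second, if $\gamma'<1$
then $S'$ crosses any given level by a jump. Jumps longer than $x$ occur
at the rate $\Psi(x)=x^{-\gamma'}/\Gamma(1-\gamma')$, and
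$\Pr(S'_u>x)\le Cux^{-\gamma'}$. We set $\Psi(x)=0$ for $x\le0$.

Third, let $M_T=\max_{s\le T}Y_s$. The maximum is almost surely attained
at a single time $\tau_T$. Indeed, the maximizer of $Z$ on $[0,V_T]$ is
unique and has a density, so it avoids the countably many values at which
$V$ pauses. The first-passage time $\sigma_x$ of $Y$ above $x$ is $S$
evaluated at a Brownian first-passage time, which gives
$\E e^{-\lambda\sigma_x}=\exp(-x\lambda^\alpha/\sqrt K)$. Thus $\sigma$ is
stable with index $\alpha$. Its jump across $T$ runs from $\tau_T$ to the
time $\tau_T^+$ at which $M_T$ is first exceeded. By the Dynkin--Lamperti
formula~\cite{Bertoin}, the pair $(\tau_T,\tau_T^+)$ has the density
\begin{equation}
\frac{\alpha\sin\pi\alpha}{\pi}\,s^{\alpha-1}(s^+-s)^{-1-\alpha},
\qquad 0<s<T<s^+ .
\label{DL}
\end{equation}
In particular $\tau_T/T$ has the generalized arcsine density
\begin{equation}
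\beta(s)=\frac{\sin\pi\alpha}{\pi}\,s^{\alpha-1}(1-s)^{-\alpha},\qquad 0<s<1.
\end{equation}

A trap meets a continuous trajectory $f$ by time $t$ exactly when its
starting point lies in the range of $f-Y$. Averaging over the Poisson
distribution~\cite{BMB,tails} and using the symmetry of $Y$, we have
\begin{equation}
P(t)=\langle e^{-\rho\mu_t(X)}\rangle,\qquad
\mu_t(f)=\E\left[\max(Y+f)+\max(Y-f)\right],
\end{equation}
with the maxima taken over $[0,t]$. By Eq.~\eqref{moments},
$\rho\mu_t(0)=2\rho\,\E M_t=\lambda_Ut^\alpha$. Hence
\begin{equation}
R(t)=\langle e^{-\rho\Delta_t(X)}\rangle,\qquad
\Delta_t(f)=\mu_t(f)-\mu_t(0).
\end{equation}
We call $\Delta_t(f)$ the cost of $f$. For any $r,s\le t$,
\begin{equation}
\max(Y+f)+\max(Y-f)\ge Y_r+Y_s+|f(r)-f(s)|.
\label{twotimes}
\end{equation}
With $r=s=\tau_t$ the right side is $2M_t$. The quantity averaged in
$\Delta_t$ is therefore nonnegative for every trap trajectory, and this
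proves the Pascal principle.

We shall use a stronger form of the principle. Anderson's
inequality~\cite{Anderson} states that adding an independent process to a
centered Gaussian process cannot raise the probability that it lies in a
closed symmetric convex set. The cost is convex and even, and at fixed
clock $X$ is Gaussian with independent increments. Consequently,
\emph{freezing the particle earlier, at a time determined by its clock,
can only increase $\langle e^{-\rho\Delta_t}\rangle_W$.}

Let $X^u_s=W(2K'\min(N'_s,u))$ be the particle frozen after $u$ steps, and
let $\gamma'<1$. Up to any time $t'\le t$ the particle coincides with
$X^u$, where $u$ is the step at which $S'$ jumps across $t'$. Summing over
this jump with the compensation formula~\cite{Bertoin}, and then freezing
at $t'$, gives
\begin{equation}
R(t)\le\int_0^\infty du\,
\left\langle e^{-\rho\Delta_t(X^u)}\,\Psi(t'-S'_u)\right\rangle,
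\qquad\text{with equality for }t'=t.
\label{lastwait}
\end{equation}

\section{THE COST OF A TRAJECTORY}
\label{sec:cost}

\subsection{An exact representation}

The maximum of Brownian motion has the stochastic integral
representation~\cite{SY}
\begin{equation}
\max_{[0,a]}Z=\sqrt{\frac{2a}{\pi}}+\int_0^a
\erfc\left[\frac{\max_{[0,w]}Z-Z(w)}{\sqrt{2(a-w)}}\right]dZ(w).
\label{clark}
\end{equation}
At fixed clocks, each of $Y\pm X$ is a Brownian motion run with the
continuous clock $V+V'$. This remains true for a frozen particle, with
$V'$ frozen as well. Define
\begin{equation}
H_s^\pm=\max_{r\le s}(Y_r\pm X_r)-(Y_s\pm X_s),\qquad H^0_s=M_s-Y_s,\qquad
b_s^2=2(V_t-V_s+V'_t-V'_s).
\end{equation}
We apply Eq.~\eqref{clark} to $Y\pm X$ and average over the trap. The
integrals with respect to $Y$ have zero mean, and we are left with
\begin{equation}
\Delta_t(X)=\bar\Delta+\int_0^tk_s\,dX_s,
\label{rep}
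\end{equation}
where
\begin{equation}
\bar\Delta=2\sqrt{2/\pi}\;\E\left[\sqrt{V_t+V'_t}-\sqrt{V_t}\right],\qquad
k_s=\E\left[\erf(H_s^-/b_s)-\erf(H_s^+/b_s)\right].
\end{equation}
Only times with $V'_s<V'_t$ contribute to the integral, so we may assume
$b_s>0$.

Both terms are controlled by
\begin{equation}
\kappa_t=\E\sqrt{\frac{2}{\pi V_t}}=\frac{t^{-\alpha}}{\sqrt K\,\Gamma(1-\alpha)}.
\end{equation}
With $a_s=\max_{r\le s}|X_r-X_s|$, we have
\begin{equation}
0\le\bar\Delta\le\kappa_tV'_t,\qquad |k_s|\le2\kappa_ta_s .
\label{bounds}
\end{equation}
The first bound is the concavity of the square root. By dominated
convergence it becomes an asymptotic equality when $V'_t/t^\gamma\to0$.

For the second bound, note that $|H^\pm_s-H^0_s|\le a_s$. The difference
of error functions is therefore at most $2\Pr(|H_s^0-b_sG/\sqrt2|\le a_s)$
in absolute value, where $G$ is an auxiliary standard Gaussian variable.
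At fixed trap clock, $H^0_s$ is distributed as the modulus of a centered
Gaussian variable of variance $V_s$. The modulus can be dropped because $G$ is
symmetric. What remains is a Gaussian variable of variance
$V_s+b_s^2/2\ge V_t$, whose density is at most $(2\pi V_t)^{-1/2}$. This
proves the bound, and shows that it also holds at fixed trap clock with
$\kappa_t$ replaced by $\sqrt{2/(\pi V_t)}$.

Equation~\eqref{bounds} singles out a number of steps $u_*$ and a
dimensionless time $z$:
\begin{equation}
u_*=\frac1{2\rho K'\kappa_t},\qquad
z=\frac{t^{\gamma'}}{u_*}
=\frac{2\rho K'\,t^{\gamma'-\gamma/2}}{\sqrt K\,\Gamma(1-\gamma/2)}.
\label{z}
\end{equation}

\subsection{A particle that stops early}
\label{sec:frozen}

Let $\gamma/2<\gamma'<1$ and $u=vu_*$ with $v>0$ fixed. We show that
\begin{equation}
\rho\Delta_t(X^u)\to vQ\quad\text{in distribution as }t\to\infty,
\label{Qlimit}
\end{equation}
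for a random variable $Q\ge0$ given below.

The particle stops after a time of order $T_0=u^{1/\gamma'}=o(t)$, at a
distance of order $\xi=\sqrt{2K'u}\propto t^{\gamma/4}$. In these units
the particle and the trap are distributed as $x_s$ and $\eta y_s$, where
\begin{equation}
x_s=W(\min(N'_s,1)),\qquad y_s=Z(N_s),\qquad
\eta^2=(K/K')\,u^{\gamma/\gamma'-1}.
\end{equation}
Let $h_s^\pm$ be the quantities $H_s^\pm$ formed from $\eta y\pm x$. Since
$\rho\kappa_t\xi^2=v$ and $\xi^2=o(t^\gamma)$, the first term in
Eq.~\eqref{rep} satisfies $\rho\bar\Delta\to v$. For the second we claim
that, at fixed $s$ and $x$,
\begin{equation}
\frac{k_{T_0s}}{\kappa_t\xi}-\E\left[h_s^--h_s^+\right]\to0 .
\label{klimit}
\end{equation}

To see this, restart the trap clock at the end of the wait in progress at
time $T_0s$. The restarted clock $\hat V$ is a copy of $V$, independent of
the earlier motion, and the restart time is $o(t)$ in probability. Both
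$\xi^2$ and $T_0^\gamma$ are $o(t^\gamma)$. Hence, at time $T_0s$,
$b^2/(2\hat V_t)\to1$ and $H^\pm/b\to0$ in probability. By the mean value
theorem, the quantity averaged in $k_{T_0s}/(\kappa_t\xi)$ then differs from
\begin{equation}
(h_s^--h_s^+)\,\kappa_t^{-1}\sqrt{2/(\pi\hat V_t)}
\label{factor}
\end{equation}
by a term that tends to zero in probability. By independence, the mean
of~\eqref{factor} is $\E[h_s^--h_s^+]$.

It remains to justify taking means. Expression~\eqref{factor} is uniformly
integrable, because $h_s^--h_s^+$ is bounded and the other factor has an
integrable law that does not depend on $t$. The original quantity is
bounded on the event $b^2\ge\epsilon t^\gamma$. The complementary event
depends only on the trap clock, and its limiting probability vanishes with
$\epsilon$. Its contribution is thus small, by the version of
Eq.~\eqref{bounds} at fixed clock. This proves Eq.~\eqref{klimit}.

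As $t\to\infty$, the parameter $\eta$ tends to zero, stays constant, or
diverges according as $\gamma'>\gamma$, $\gamma'=\gamma$, or
$\gamma'<\gamma$. In the last case the maximizers of $\eta y\pm x$ on
$[0,s]$ converge to the maximizer $\tau_s$ of $y$, so that
$h_s^--h_s^+\to2(x_s-x_{\tau_s})$. By bounded convergence,
$\E[h_s^--h_s^+]$ tends to
\begin{equation}
q_s=\begin{cases}
2x_s-\max_{r\le s}x_r-\min_{r\le s}x_r, & \gamma'>\gamma,\\[1ex]
\E[h_s^--h_s^+]\ \text{ at }\eta=\sqrt{K/K'}, & \gamma'=\gamma,\\[1ex]
2x_s-2\int_0^1\beta(r)\,x_{rs}\,dr, & \gamma'<\gamma.
\end{cases}
\label{q}
\end{equation}
By Eq.~\eqref{bounds} the rescaled integrands are bounded by
$4\max_{[0,1]}|W|$, and the total quadratic variation of $x$ is one. The
It\^o isometry and dominated convergence now give Eq.~\eqref{Qlimit} with
\begin{equation}
Q=1+\int_0^\infty q_s\,dx_s,\qquad\langle Q\rangle=1 .
\label{Q}
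\end{equation}

\section{UPPER BOUNDS FOR THE SURVIVAL PROBABILITY}
\label{sec:upper}

\subsection{Subdiffusive particle}

Let $\gamma/2<\gamma'<1$ and fix $0<\delta<1/2$. In order to use
Eq.~\eqref{Qlimit} in Eq.~\eqref{lastwait}, we must show that particles
making many more than $u_*$ steps do not contribute. The required estimate
is that, for some $\zeta>0$ and all $v\ge1$,
\begin{equation}
F_t(v)\equiv\left\langle e^{-\rho\Delta_t(X^{u})};\,
S'_{u}\le(1-\delta)t\right\rangle\le Cv^{-1-\zeta},\qquad u=vu_* .
\label{tail}
\end{equation}
A semicolon restricts the average to the event that follows it. We prove
Eq.~\eqref{tail} in three steps.

1. \emph{A minimum cost.} If $f$ is constant on $[T,t]$, with
$T\le(1-\delta)t$, then
\begin{equation}
\Delta_t(f)\ge\frac cT\int_0^T\chi\big(|f(s)-f(T)|\big)\,ds,\qquad
\chi(x)=\min(x,x^2/t^\alpha).
\label{mincost}
\end{equation}
Indeed, on the event $\tau_T^+<t$ we have $\tau_t>T$.
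Equation~\eqref{twotimes} at the times $\tau_T$ and $\tau_t$ then gives
\begin{equation}
\Delta_t(f)\ge\E\left[\big(|f(\tau_T)-f(T)|-(M_t-M_T)\big)_+;\,
\tau_T^+<t\right].
\end{equation}
Given $\tau_T$ and $\tau_T^+$, the strong Markov property of $\sigma$ shows
that $M_t-M_T$ is the maximum of a fresh trap over a time shorter than
$t$. Moreover $\E(x-M_t)_+\ge(x/2)\Pr(M_t\le x/2)\ge c\chi(x)$. Finally, by
Eq.~\eqref{DL}, the density of $\tau_T$ on this event is
\begin{equation}
\frac{\sin\pi\alpha}{\pi}s^{\alpha-1}\left[(T-s)^{-\alpha}-(t-s)^{-\alpha}\right]
\ge\frac{\sin\pi\alpha}{\pi}\,\frac{1-(1-\delta)^\alpha}{T}.
\end{equation}
This proves Eq.~\eqref{mincost}.

2. \emph{Clocks without a very long wait.} For $v\ge1$ and $u=vu_*$, let
$\mathcal G_v$ be the event $S'_u\le v^{1/4}u^{1/\gamma'}$. For every $j$,
\begin{equation}
\left\langle e^{-\rho\Delta_t(X^u)};\,\mathcal G_v,\ S'_u\le(1-\delta)t\right\rangle
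\le C_jv^{-j}.
\label{good}
\end{equation}
To prove this we apply Eq.~\eqref{mincost} with $T=S'_u$. Introduce
\begin{equation}
\tilde S_r=S'_{ur}/u^{1/\gamma'},\qquad
\tilde W_r=\left[W(\xi^2)-W(\xi^2-\xi^2r)\right]/\xi,\qquad 0\le r\le1,
\end{equation}
which are independent copies of $S'$ and $W$. Since $\xi^2=cvt^\alpha$, we
have $\chi(\xi|w|)\ge c\sqrt v\,\psi(w)$ with $\psi(w)=\min(|w|,w^2)$. On
the event in Eq.~\eqref{good} it follows that
\begin{equation}
\rho\Delta_t(X^u)\ge cv^{1/4}\int_0^1\psi(\tilde W_{1-r})\,d\tilde S_r .
\end{equation}
The average over $\tilde S$ can be done exactly. It bounds the left side
of Eq.~\eqref{good} by
\begin{equation}
\left\langle\exp(-cv^{\gamma'/4}J)\right\rangle,\qquad
J=\int_0^1\psi(\tilde W_r)^{\gamma'}dr .
\end{equation}
For $\epsilon<1$, the inequality $J<\epsilon^{2\gamma'}/2$ requires
$\tilde W$ to spend more than half of its time in $[-\epsilon,\epsilon]$.
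From any starting point the mean time spent there is at most $C\epsilon$,
so by the Markov property its $n$th moment is at most $n!(C\epsilon)^n$.
Thus $J$ has negative moments of all orders, and Eq.~\eqref{good} follows.

3. \emph{A sequence of scales.} Put $\phi=1+\gamma'/4$ and choose $n$ so
that $\phi-\phi^{-n}>1$. Let $v_i=v^{\phi^{i-n}}$ for $i=0,\dots,n$, so
that $v_i=v_{i-1}^\phi$ and $v_n=v$. If $\mathcal G_{v_i}$ occurs, we
freeze the particle after $v_iu_*$ steps and use Eq.~\eqref{good}. Hence
\begin{equation}
F_t(v)\le C_j\sum_{i=0}^nv_i^{-j}+\Pr(\mathcal B_n),
\end{equation}
where $\mathcal B_l$ is the event that $\mathcal G_{v_0},\dots,\mathcal G_{v_l}$
all fail, and $\mathcal B_{-1}$ is the sure event.

On $\mathcal B_l$, one of the increments of $S'$ between $v_{i-1}u_*$ and
$v_iu_*$, with $i\le l$ and $v_{-1}=0$, exceeds
$v_l^{1/4}(v_lu_*)^{1/\gamma'}/(n+1)$. For each $i$ this has probability
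at most $Cv_iv_l^{-\phi}$ and is independent of $\mathcal B_{i-1}$, so
\begin{equation}
\Pr(\mathcal B_l)\le C\sum_{i=0}^l\Pr(\mathcal B_{i-1})\,v_i\,v_l^{-\phi}.
\end{equation}
Because $v_i=v_{i-1}^\phi$, induction on $l$ gives
$\Pr(\mathcal B_l)\le Cv_0v_l^{-\phi}$. In particular
$\Pr(\mathcal B_n)\le Cv^{\phi^{-n}-\phi}$. Taking $j\ge2\phi^n$ completes
the proof of Eq.~\eqref{tail}.

We now average Eq.~\eqref{lastwait} over $(1-2\delta)t\le t'\le(1-\delta)t$,
which removes the singularity of $\Psi$. The averaged weight is at most
$(\delta t)^{-\gamma'}/\Gamma(2-\gamma')$, and it vanishes when
$S'_u>(1-\delta)t$. At fixed $v$ we have $S'_u/t\to0$ in probability, so
the weight is asymptotically at most $(1-2\delta)^{-\gamma'}\Psi(t)$.
Equation~\eqref{tail} lets us take the limit~\eqref{Qlimit} under the
integral over $v$. Using $u_*\Psi(t)=1/[\Gamma(1-\gamma')z]$ and then
letting $\delta\to0$, we obtain
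\begin{equation}
\limsup_{t\to\infty}\,\Gamma(1-\gamma')\,z\,R(t)\le\mathcal A,\qquad
\mathcal A\equiv\int_0^\infty\langle e^{-vQ}\rangle\,dv=\langle1/Q\rangle .
\label{upperA}
\end{equation}
Equations~\eqref{Qlimit} and~\eqref{tail} also show that $\mathcal A$ is
finite.

\subsection{Diffusive particle}

Let $\gamma'=1$. Divide $[0,t]$ into $m$ cells of length $\ell=t/m$. Denote
by $\overline Y_i$ and $\underline Y_i$ the maximum and minimum of $Y$ in
cell $i$, and by $r_i$ the span of $X$ in that cell. The spans are
independent.

Let $I$ be any rule, possibly randomized, that selects a cell after
inspecting the whole trap trajectory, and let $p_i=\Pr(I=i)$. Applying
Eq.~\eqref{twotimes} to the extremes of $X$ in cell $I$ gives
\begin{equation}
\mu_t(X)\ge2\,\E\underline Y_I+\sum_ip_ir_i .
\end{equation}
If $r_i\le j$ for an integer $j$, the particle stays in one of $j+1$
intervals of length $j+1$, fixed relative to its position at the start of
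the cell. Each of these events has probability at most
$(4/\pi)\exp[-\pi^2D'\ell/(j+1)^2]$. We sum over $j\le\lceil t\rceil$ and use
\begin{equation}
\inf_{L>0}\left[\pi^2D'\ell/L^2+\rho pL\right]=\lambda_0\,p^{2/3}\ell^{1/3}.
\label{legendre}
\end{equation}
The same identity at $L=t$ takes care of $r_i>t$. The result is
$\langle e^{-\rho p_ir_i}\rangle\le Ct^2\exp(-\lambda_0p_i^{2/3}\ell^{1/3})$.
Therefore, with $C$ independent of $m$ and $I$,
\begin{equation}
-\ln P(t)\ge2\rho\,\E\underline Y_I
+\lambda_0(t/m)^{1/3}\sum_ip_i^{2/3}-Cm\ln t .
\label{upperD}
\end{equation}

The use of $\underline Y_i$ instead of $\overline Y_i$ will cost little.
An increment $V_{s+\ell}-V_s$ is stochastically smaller than $V_\ell$,
since the clock restarts only at the end of the wait in progress. The
$j$th moment of $\overline Y_i-\underline Y_i$ is thus at most
$C_j\ell^{j\alpha}$, and for every $j\ge1$,
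\begin{equation}
\omega_m(t)\equiv\E\max_i(\overline Y_i-\underline Y_i)
\le C_j\,m^{1/j}(t/m)^\alpha .
\label{osc}
\end{equation}

\section{LOWER BOUNDS FOR THE SURVIVAL PROBABILITY}
\label{sec:lower}

We use three lower bounds.

1. \emph{The mean cost.} By Eq.~\eqref{rep},
$\langle\Delta_t(X)\rangle_W=\bar\Delta\le\kappa_tV'_t$. Jensen's
inequality at fixed clock, followed by Eq.~\eqref{moments}, gives
\begin{equation}
P(t)\ge E_{\gamma'}(-z)\,P_U(t).
\label{ML}
\end{equation}
This holds at all times and for all exponents.

2. \emph{One long wait.} Let $\gamma/2<\gamma'<1$. In Eq.~\eqref{lastwait}
with $t'=t$ we have $\Psi(t-S'_u)\ge\Psi(t)$ whenever $S'_u<t$. Fatou's
lemma and Eq.~\eqref{Qlimit} then give
\begin{equation}
\liminf_{t\to\infty}\,\Gamma(1-\gamma')\,z\,R(t)\ge\mathcal A .
\label{lowerA}
\end{equation}

3. \emph{A box of variable size.} For $\gamma'=1$ we modify the box
of~\cite{BB,YL} by requiring $|X_s|<L_i/2$ during cell $i$. Here $m$ is
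fixed and each $L_i/t^{1/3}$ has a positive limit. On this event
$\mu_t(X)\le2\,\E\max_i(\overline Y_i+L_i/2)$.

We require in addition that the particle end each cell in the middle half
of the smallest box. Since $\ell/L_i^2\to\infty$, the lowest eigenfunction
dominates in each cell and contributes at least
$c\exp(-\pi^2D'\ell/L_i^2)$. Hence
\begin{equation}
-\ln P(t)\le\pi^2D'\,\frac tm\sum_iL_i^{-2}
+2\rho\,\E\max_i\left(\overline Y_i+L_i/2\right)+O(1).
\label{lowerD}
\end{equation}

\section{SURVIVAL PROBABILITY}
\label{sec:survival}

The bounds can now be matched in six cases, which together cover all
$0<\gamma,\gamma'\le1$ except $\gamma=\gamma'=1$. The variable $z$ is
defined in Eq.~\eqref{z}.

1. \emph{Subdiffusive particle with} $\gamma'<\gamma/2$. Here $z\to0$ and
\begin{equation}
P(t)=P_U(t)\left[1-\frac{z}{\Gamma(1+\gamma')}+o(z)\right].
\label{case1}
\end{equation}
Indeed, $V'_t/t^\gamma\to0$ in probability, so
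$\rho\langle\Delta_t\rangle\sim\rho\kappa_t\langle V'_t\rangle=z/\Gamma(1+\gamma')$.
By Eq.~\eqref{bounds} and the It\^o isometry,
$\langle\Delta_t^2\rangle\le C\kappa_t^2\langle(V'_t)^2\rangle=O(z^2)$.
Expanding the exponential gives Eq.~\eqref{case1}.

2. \emph{Subdiffusive particle with} $\gamma'=\gamma/2$. Now $z$ is
constant, and
\begin{equation}
P(t)\sim R_\infty P_U(t),\qquad 0<E_{\gamma'}(-z)\le R_\infty<1 .
\label{case2}
\end{equation}
By scaling, $\Delta_t(X)$ has the law of $\epsilon^{-2}\Delta_1(\epsilon X)$
with $\epsilon=t^{-\gamma/4}$. We apply Eq.~\eqref{rep} to $\epsilon X$ at
$t=1$, keeping the symbols $V'$ and $a_s$ for the quantities belonging to
$X$. The first term gives $\epsilon^{-2}\bar\Delta\to\kappa_1V'_1$. By
Eq.~\eqref{bounds} and the It\^o isometry, the second term converges in
mean square provided that $k_s/\epsilon$ has a limit at fixed $s$, $X$, and
trap clock. There are two possibilities.

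If $V_s<V_1$, then $b_s$ has a positive limit and
$(H_s^--H_s^+)/\epsilon\to2(X_s-X_{\tau_s})$ boundedly. The limit
therefore exists.

If $V_s=V_1$, the trap is in its last wait, which began at some time
$l\le s$. Then $b_s=\epsilon b$ with $b>0$ fixed. Write $H_s^0=\epsilon h$.
The density of $h$, divided by $\epsilon$, is bounded and tends to
$\sqrt{2/(\pi V_1)}$. The difference of error functions is at most
$\erfc[(h-a_s)/b]$ in absolute value, so we may restrict $h$ to a bounded
interval $[0,h_0]$.

Fix a small $w>0$. The event that $h\le h_0$ and that $Z$ exceeds
$Z(V_1)-\epsilon a_s$ somewhere in $[0,V_1-w]$ has probability
$O(\epsilon^2)$. To see this, read $Z$ backward from $V_1$. Its maximum
over the first stretch of length $w$ must be at most $\epsilon h_0$, and
its maximum over the remainder must fall in an interval of length
$O(\epsilon)$. Each condition costs a factor $O(\epsilon)$.

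Outside this event, only times $r\le s$ with $V_r>V_1-w$ compete in
$H_s^\pm$, and these times shrink to $[l,s]$ as $w\to0$. In the limit we
may thus replace $H_s^\pm/\epsilon$ by
\begin{equation}
\max\left\{h\pm(X_l-X_s),\ \max_{l\le r\le s}\left[\pm(X_r-X_s)\right]\right\}.
\end{equation}
This does not involve $\epsilon$, so $k_s/\epsilon$ again converges.

It follows that $\Delta_t(X)$ converges in distribution to a nonnegative
variable with mean $\kappa_1\langle V'_1\rangle>0$. Hence $R_\infty$ exists
and is less than one. Its lower bound is Eq.~\eqref{ML}.

3. \emph{Subdiffusive particle with} $\gamma/2<\gamma'<1$.
Equations~\eqref{upperA} and~\eqref{lowerA} coincide, and
\begin{equation}
P(t)\sim\mathcal A\,\frac{\sqrt K\,\Gamma(1-\gamma/2)}{2\rho K'\,\Gamma(1-\gamma')}\;
t^{\gamma/2-\gamma'}P_U(t),\qquad 1\le\mathcal A=\langle1/Q\rangle<\infty .
\label{case3}
\end{equation}
By Eqs.~\eqref{q} and~\eqref{Q}, the number $\mathcal A$ depends only on
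the two exponents if $\gamma'<\gamma$, and only on $\gamma$ and $K/K'$ if
$\gamma'=\gamma$.

For $\gamma'>\gamma$ it can be evaluated. Let $h^+_s=\max_{r\le s}x_r-x_s$
and $h^-_s=x_s-\min_{r\le s}x_r$, so that $q=h^--h^+$. It\^o's formula gives
$d(h^\pm)^2=\mp2h^\pm dx+d[x]$, where $[x]$ is the quadratic variation.
Hence $Q=[(h^+_\infty)^2+(h^-_\infty)^2]/2$. By time reversal and scaling,
$vQ$ has the law of $(m_+^2+m_-^2)/2$, where $m_+$ and $-m_-$ are the
maximum and minimum of $W$ on $[0,v]$. Now
\begin{equation}
\int_0^\infty\Pr(m_+<a,\ m_-<b)\,dv=ab,
\end{equation}
because the left side is the mean exit time of $W$ from $(-b,a)$. The law
of $(m_+,m_-)$, integrated over $v$, is therefore the uniform measure on
the quadrant, and
\begin{equation}
\mathcal A=\int_0^\infty\!\!\int_0^\infty e^{-(a^2+b^2)/2}\,da\,db=\frac\pi2 .
\end{equation}
This proves Eq.~\eqref{headline}.

4. \emph{Diffusive particle and traps with} $2/3<\gamma<1$. In this case
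\begin{equation}
-\ln P(t)=\lambda_Ut^{\gamma/2}+c_\gamma\lambda_0t^{1/3}+o(t^{1/3}),
\label{case4}
\end{equation}
where
\begin{equation}
c_\gamma=\int_0^1\beta(s)^{2/3}ds
=\left[\frac{\sin(\pi\gamma/2)}{\pi}\right]^{2/3}
\frac{\Gamma\big((1+\gamma)/3\big)\,\Gamma(1-\gamma/3)}{\Gamma(4/3)}<1 .
\end{equation}
In Eq.~\eqref{upperD}, let $I$ be the cell containing $\tau_t$ and take
$m=\lceil t^{1/3-\epsilon}\rceil$. Then
$\E\underline Y_I\ge\E M_t-\omega_m(t)$. Since $\gamma<1$, Eq.~\eqref{osc}
gives $\omega_m(t)=o(t^{1/3})$ for small $\epsilon$ and large $j$. The
$p_i$ are the integrals of $\beta$ over the rescaled cells, so
$m^{-1/3}\sum_ip_i^{2/3}\ge c_\gamma$ by concavity. This is one half of
Eq.~\eqref{case4}.

For the other half, fix $m$ and take the $L_i$ in Eq.~\eqref{lowerD} to be
the minimizers in Eq.~\eqref{legendre} for these $p_i$. The $L_i$ are of
order $t^{1/3}\ll t^\alpha$, and the largest $\overline Y_i$ is almost
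surely unique. Hence
$\E\max_i(\overline Y_i+L_i/2)=\E M_t+\sum_ip_iL_i/2+o(t^{1/3})$. The
resulting coefficient of $\lambda_0t^{1/3}$ is $m^{-1/3}\sum_ip_i^{2/3}$,
which tends to $c_\gamma$ as $m\to\infty$.

The last two cases need some preparation. By scaling we refer $Y$ and the
cells to the interval $[0,1]$. For any numbers $f_i$,
\begin{equation}
\E\max_i(\underline Y_i+f_i)=\max_I\Big[\E\underline Y_I+\sum_ip_if_i\Big].
\label{dual}
\end{equation}
The randomized rules form a convex, weakly compact set, so the vectors
$(\E\underline Y_I,p_1,\dots,p_m)$ form a convex compact set. The bracket
is linear in this vector and affine in $f$. If a continuous convex
function of $f$ is added to it, the minimax theorem~\cite{Sion} allows us
to exchange the infimum over $f$ with the maximum over $I$.

We also define, with the infimum taken over step functions,
\begin{equation}
\theta_\gamma=\frac1{\E M_1}\inf_f\left\{\E\sup_{s\le1}[Y_s+f(s)]
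-\int_0^1f\,ds\right\}.
\label{theta}
\end{equation}
This number depends only on $\gamma$, and $0<\theta_\gamma<1$. For the
upper inequality, note that the braces equal $\E M_1$ at $f=0$. Their
derivative there in the direction $f$ is $\int(\beta-1)f\,ds$, which is
negative for some $f$. For the lower inequality, let $A_1$ and $A_2$ be
the averages of $Y$ over the two halves of $[0,1]$. The supremum is at
least the larger of the two corresponding averages of $Y+f$. Since
$A_1-A_2$ is symmetric, the braces are at least $\E|A_1-A_2|/2>0$.

5. \emph{Diffusive particle and traps with} $\gamma=2/3$ (marginal case).
We have $-\ln P(t)\sim\Lambda t^{1/3}$, with
\begin{equation}
\Lambda=\inf_L\left\{\pi^2D'\int_0^1\frac{ds}{L(s)^2}
+2\rho\,\E\sup_{s\le1}\left[Y_s+\frac{L(s)}2\right]\right\},
\label{case5}
\end{equation}
where $L$ ranges over positive step functions. Moreover,
\begin{equation}
\max\left\{\lambda_U+c_{2/3}\lambda_0,\ \theta_{2/3}\lambda_U+\lambda_0\right\}
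\le\Lambda<\lambda_U+\lambda_0,\qquad c_{2/3}\approx0.90 .
\label{sandwich}
\end{equation}

To prove Eq.~\eqref{case5}, let $\overline\Lambda_m$ be the infimum of
$\pi^2D'm^{-1}\sum_iL_i^{-2}+2\rho\,\E\max_i(\overline Y_i+L_i/2)$ over
positive $L_i$. Define $\underline\Lambda_m$ in the same way with
$\underline Y_i$. Replacing a function $L$ by its supremum in each cell
shows that $\underline\Lambda_m\le\Lambda$. Thus
\begin{equation}
\underline\Lambda_m\le\Lambda\le\overline\Lambda_m
\le\underline\Lambda_m+2\rho\,\omega_m(1).
\label{squeeze}
\end{equation}
Equation~\eqref{lowerD} gives $\limsup(-t^{-1/3}\ln P)\le\overline\Lambda_m$.
On the other hand, Eq.~\eqref{dual}, the minimax theorem, and
Eq.~\eqref{legendre} give
\begin{equation}
\underline\Lambda_m=\max_I\Big[2\rho\,\E\underline Y_I
+\lambda_0m^{-1/3}\sum_ip_i^{2/3}\Big].
\end{equation}
Equation~\eqref{upperD} then gives
$\liminf(-t^{-1/3}\ln P)\ge\underline\Lambda_m$. Since $\omega_m(1)\to0$ as
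$m\to\infty$, Eq.~\eqref{case5} follows.

The mean supremum in Eq.~\eqref{case5} is at least
$\E M_1+\frac12\int\beta L\,ds$, as one sees by evaluating it at $\tau_1$.
By Eq.~\eqref{theta} it is also at least
$\theta_{2/3}\,\E M_1+\frac12\int L\,ds$. Minimizing pointwise in $L$ gives
the two lower bounds in Eq.~\eqref{sandwich}. The constant function
$L_0=(2\pi^2D'/\rho)^{1/3}$ gives the value $\lambda_U+\lambda_0$. It is
not a minimizer, because the derivative at $L_0$ in the direction $f$ is
$\rho\int(\beta-1)f\,ds$.

6. \emph{Diffusive particle and traps with} $0<\gamma<2/3$. Here
\begin{equation}
-\ln P(t)=\lambda_0t^{1/3}+\theta_\gamma\lambda_Ut^{\gamma/2}+o(t^{\gamma/2}).
\label{case6}
\end{equation}
Let $\overline\Theta_m$ be the infimum over $f_1,\dots,f_m$ of
$\E\max_i(\overline Y_i+f_i)-m^{-1}\sum_if_i$, and let $\underline\Theta_m$
be its analogue with $\underline Y_i$. As in Eq.~\eqref{squeeze}, both
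tend to $\theta_\gamma\,\E M_1$.

In Eq.~\eqref{lowerD} take $L_i=L_0t^{1/3}+2t^\alpha f_i$ and expand
$L_i^{-2}$. The remainder is $O(t^{2\alpha-1/3})=o(t^\alpha)$. Optimizing
over the $f_i$ gives
$-\ln P\le\lambda_0t^{1/3}+2\rho\overline\Theta_mt^\alpha+o(t^\alpha)$.

Conversely, by the minimax theorem $\underline\Theta_m$ is the maximum of
$\E\underline Y_I$ over the rules with all $p_i=1/m$. For the best such
rule Eq.~\eqref{upperD} gives
$-\ln P\ge\lambda_0t^{1/3}+2\rho\underline\Theta_mt^\alpha-Cm\ln t$.
Letting $m\to\infty$ after $t\to\infty$ proves Eq.~\eqref{case6}.

\section{PANORAMA AND OPEN PROBLEMS}
\label{sec:panorama}

Yuste and Lindenberg~\cite{YL} showed that the exponent of a subdiffusive
particle is absent from the leading term of $\ln P(t)$. We have shown that
it is absent from the leading behavior of $P(t)$ itself only when
$\gamma'<\gamma/2$. Above that line neither of their bounds has the
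correct order. The Pascal bound is too large by a factor of order
$t^{\gamma'-\gamma/2}$, and the box bound is too small by a factor of order
$t^{\gamma/2}$.

The reason is that a small displacement $\xi$ costs an amount of order
$\rho\xi^2/\sqrt{Kt^\gamma}$, much less than the cost $\rho\xi$ of emptying
a box. The particle can therefore travel a distance of order $t^{\gamma/4}$
without penalty. If $\gamma'<\gamma/2$ it typically travels less than
this. If $\gamma'>\gamma/2$ the survivors are the particles that fall into
a wait outlasting $t$ within their first $O(t^{\gamma/2})$ steps, and the
probability of this event is the power law in Eq.~\eqref{case3}. The
amplitude changes form at $\gamma'=\gamma$ because, above that value, the
traps are effectively static while the particle is still moving.

For a diffusive particle, $\gamma=2/3$ is marginal because the size
$t^{1/3}$ of the box is then comparable to the displacement $t^{\gamma/2}$
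of a trap. On either side one of the two classical terms dominates. The
other persists with a reduced coefficient, $c_\gamma$ or $\theta_\gamma$,
since it pays to narrow the box at the times when a trap is most likely to
be at its record position. At the marginal point Eq.~\eqref{sandwich}
gives $\Lambda>\max(\lambda_U,\lambda_0)$. This rules out both the value
$\lambda_U$, raised as a possibility in~\cite{sim}, and the value
$\lambda_0$ stated for this endpoint in~\cite{tails}.

Several questions remain. We have no closed form for $\mathcal A$ when
$\gamma'\le\gamma$, nor for $R_\infty$, $\Lambda$, or $\theta_\gamma$. The
argument for Eq.~\eqref{case4} does not extend to $\gamma=1$, because a
diffusive trap moves across the whole box during the relaxation time of
the particle. Our proofs also concern the continuum model only. For
discrete walks $P_U$ itself acquires nonuniversal corrections~\cite{FM}.
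We expect our results for the ratio $R(t)$ to carry over to that setting,
but we have not proved this.

\begin{thebibliography}{99}
\bibitem{DV} B. Ya. Balagurov and V. G. Vaks, Sov. Phys. JETP {\bf 38}, 968
(1974); M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math.
{\bf 28}, 525 (1975).
\bibitem{BL} M. Bramson and J. L. Lebowitz, Phys. Rev. Lett. {\bf 61}, 2397
(1988); J. Stat. Phys. {\bf 62}, 297 (1991).
\bibitem{BB} A. J. Bray and R. A. Blythe, Phys. Rev. Lett. {\bf 89}, 150601
(2002); R. A. Blythe and A. J. Bray, Phys. Rev. E {\bf 67}, 041101 (2003).
\bibitem{Moreau} M. Moreau, G. Oshanin, O. B\'enichou, and M. Coppey, Phys.
Rev. E {\bf 67}, 045104(R) (2003).
\bibitem{BMB} A. J. Bray, S. N. Majumdar, and R. A. Blythe, Phys. Rev. E
{\bf 67}, 060102(R) (2003).
\bibitem{DGRS} A. Drewitz, J. G\"artner, A. F. Ram\'{\i}rez, and R. Sun,
arXiv:1010.3958.
\bibitem{YL} S. B. Yuste and K. Lindenberg, Phys. Rev. E {\bf 72}, 061103
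(2005).
\bibitem{tails} S. B. Yuste, G. Oshanin, K. Lindenberg, O. B\'enichou, and
J. Klafter, Phys. Rev. E {\bf 78}, 021105 (2008).
\bibitem{BAY} R. Borrego, E. Abad, and S. B. Yuste, Phys. Rev. E {\bf 80},
061121 (2009).
\bibitem{ChenSun} L.-C. Chen and R. Sun, arXiv:1203.1389.
\bibitem{sim} J. J. Ruiz-Lorenzo, S. B. Yuste, and K. Lindenberg, J. Phys.:
Condens. Matter {\bf 19}, 065120 (2007).
\bibitem{AntonBray} L. Anton and A. J. Bray, J. Phys. A {\bf 37}, 8407
(2004); L. Anton, R. A. Blythe, and A. J. Bray, arXiv:cond-mat/0408584.
\bibitem{MS} M. M. Meerschaert and A. Sikorskii, \emph{Stochastic Models for
Fractional Calculus} (De Gruyter, Berlin, 2012).
\bibitem{Bertoin} J. Bertoin, \emph{L\'evy Processes} (Cambridge University
Press, Cambridge, 1996).
\bibitem{Anderson} T. W. Anderson, Proc. Am. Math. Soc. {\bf 6}, 170 (1955).
\bibitem{SY} A. N. Shiryaev and M. Yor, Theory Probab. Appl. {\bf 48}, 304
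(2004).
\bibitem{Sion} M. Sion, Pacific J. Math. {\bf 8}, 171 (1958).
\bibitem{FM} J. Franke and S. N. Majumdar, arXiv:1203.2859.
\end{thebibliography}

\end{document}
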